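\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}{{\noindent{\em Proof:}}}{$\hfill\Box$\medskip}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{A short proof of the equivalence of hypercontractivity and the logarithmic Sobolev inequality for the completely bounded norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Beigi and King that completely bounded hypercontractivity of a semigroup on a matrix algebra is equivalent to a family of completely bounded log-Sobolev inequalities. The proof rests on H\"older's inequality and the positivity of relative entropy, and uses no information about the optimizer in the definition of the non-commutative $(q,p)$-norm. It applies to every semigroup of completely positive maps.
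\end{abstract}

\section{Introduction}

Hypercontractivity (HC) is the property that a semigroup $e^{-t\cL}$ is a contraction from $L^q$ to $L^{p(t)}$, for an exponent $p(t)$ that grows with time. Gross~\cite{Gross} showed that it is equivalent to a logarithmic Sobolev (LS) inequality, by differentiating $\|e^{-t\cL}f\|_{p(t)}$ in $t$. This method was carried over to quantum Markov semigroups in~\cite{OZ,KT}.

Beigi and King~\cite{BK} proved the corresponding equivalence for the completely bounded (CB) norm, which has the advantage of being multiplicative on tensor products of completely positive maps~\cite{DJKR}. Here the $L^p$ norm is replaced by Pisier's $(q,p)$-norm~\cite{Pisier}. That norm is an infimum with no closed form, and most of~\cite{BK} is a study of the minimizer. To pass from HC to LS, the minimizer is localized by means of a convexity theorem of Hiai, a uniform second order expansion, Pinsker's inequality and a Lipschitz estimate for relative entropy. For the converse, it is shown to exist, to be unique and to solve a nonlinear fixed point equation, and the minimum is shown to be continuous in $t$. Bardet and Rouz\'e~\cite{BR} extended this approach to amalgamated norms and non-primitive semigroups, and a version for classical diffusions appears in~\cite[Appendix~B]{BJLRF}.

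In this paper we prove the theorem of Beigi and King without studying the minimizer. There is one observation for each direction.
\begin{itemize}
\item From HC to LS only a lower bound on the infimum is needed. H\"older's inequality gives an explicit one, valid for all competitors at once and exact to first order at $p=q$.
\item From LS to HC only some factorization with small enough factors is needed. Any such factorization can be continued for a short time, by moving a small power of a reduced density matrix from the inner factor to the outer ones. The LS inequality controls the new inner factor, and H\"older's inequality controls the new outer factors.
\end{itemize}

Several ingredients come from earlier work. The differentiation of the Schatten norm is Gross's computation in matrix form. The reduced density matrix $\gamma$ used below appears in~\cite{BK} as the limit of the minimizers, and for $q=1$ already in~\cite[Section~6]{DJKR}. The device of allowing a slack $\epsilon t$ and looking at the last time at which a bound holds is also used in~\cite{BK}. When $q=1$, a lower bound that would serve our purpose follows from the monotonicity of the sandwiched R\'enyi divergence in its order~\cite{MDSFT,Beigi}, and H\"older arguments like ours are familiar in that subject.

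Section~\ref{sec:prelim} recalls the norms, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:analysis} contains two short lemmas, from which the theorem is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $\cH_R$ and $\cH_S$ be finite dimensional Hilbert spaces, let $\cH_{RS}=\cH_R\otimes\cH_S$, and write $\bL(\cH)$ for the operators on $\cH$. We denote the normalized trace by $\tau$ and the normalized partial trace over $\cH_S$ by $\tau_S$. The Schatten norms are $\|X\|_p=\tau(|X|^p)^{1/p}$, and $\|X\|_\infty$ is the operator norm. They are non-decreasing in $p$, and jointly continuous in $X$ and $1/p\in[0,1]$.

We identify $A\in\bL(\cH_R)$ with $A\otimes I_S$, which changes neither its trace nor its norms. Likewise a super-operator $\Phi$ on $\bL(\cH_S)$ is identified with $\cI_R\otimes\Phi$. Thus for $A,B\in\bL(\cH_R)$ and $X\in\bL(\cH_{RS})$,
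\[
\tau(XA)=\tau\big(\tau_S(X)A\big),\qquad \Phi(AXB)=A\,\Phi(X)\,B.
\]

Let $\cD_R^+=\{\sigma\in\bL(\cH_R):\sigma>0,\ \tau(\sigma)=1\}$. Positivity of relative entropy (Klein's inequality) says that
\begin{equation}\label{eq:klein}
\tau(\gamma\ln\sigma)\le\tau(\gamma\ln\gamma)\qquad\text{for }\gamma,\sigma\in\cD_R^+.
\end{equation}
To a positive definite $X\in\bL(\cH_{RS})$ and $p\ge1$ we associate
\[
\gamma_p(X)=\frac{\tau_S(X^p)}{\tau(X^p)}\in\cD_R^+ .
\]

\subsection{Non-commutative $(q,p)$-norm}

Let $1\le q\le p<\infty$ and $s=1/q-1/p$. The $(q,p)$-norm~\cite{Pisier} of $X\in\bL(\cH_{RS})$ is
\begin{equation}\label{eq:norm}
\|X\|_{(q,p)}=\inf\big\{\|A\|_{2/s}\,\|Z\|_p\,\|B\|_{2/s}:\ X=AZB,\ \ A,B\in\bL(\cH_R)\big\},
\end{equation}
where $2/0=\infty$. In particular $\|X\|_{(q,q)}=\|X\|_q$. For $X>0$ one may take $A=B>0$ in the infimum~\cite{DJKR}, so that
\begin{equation}\label{eq:norm-pos}
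\|X\|_{(q,p)}=\inf_{\sigma\in\cD_R^+}\big\|\sigma^{-s/2}X\sigma^{-s/2}\big\|_p .
\end{equation}

\subsection{Completely bounded norm}

For $q\le p$, the CB norm of a super-operator $\Phi$ on $\bL(\cH_S)$ is
\begin{equation}\label{eq:cb}
\|\Phi\|_{CB,q\to p}=\sup_{\cH_R}\ \sup_{0\ne Y\in\bL(\cH_{RS})}\frac{\|\Phi(Y)\|_{(q,p)}}{\|Y\|_q}.
\end{equation}
If $\Phi$ is completely positive, the supremum is unchanged when restricted to $Y>0$~\cite{DJKR}. This fact and~\eqref{eq:norm-pos} are the only results about these norms that we quote. Both are also taken as background in~\cite{BK}.

\section{Main result}\label{sec:main}

Let $\Phi_t=e^{-t\cL}$, $t\ge0$, be a semigroup of completely positive maps on $\bL(\cH_S)$. For positive semidefinite $Y\in\bL(\cH_{RS})$ put
\[
\Ent_q(Y)=\tau(Y^q\ln Y^q)-\tau\big(\tau_S(Y^q)\ln\tau_S(Y^q)\big),
\]
with the conventions $0\ln0=0$ and $Y^0=I$. The following two notions are those of~\cite{BK}.

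\begin{defn}
Given $p(t)\ge q\ge1$, the semigroup is CB-$q$-hypercontractive for $p(t)$ if $\|\Phi_t\|_{CB,q\to p(t)}\le1$ for every $t\ge0$.
\end{defn}

\begin{defn}
The semigroup satisfies the CB log-Sobolev inequality at $q$ with constant $\alpha\in(0,\infty]$ if, for every $\cH_R$ and every positive semidefinite $Y\in\bL(\cH_{RS})$,
\begin{equation}\label{eq:LS}
\alpha^{-1}\,\Ent_q(Y)\le q^2\,\tau\big(Y^{q-1}\cL(Y)\big).
\end{equation}
\end{defn}

Both sides of~\eqref{eq:LS} are continuous in $Y$, so it is enough to test it on $Y>0$.

\begin{thm}\label{thm:main}
Let $\Phi_t=e^{-t\cL}$ be a semigroup of completely positive maps on $\bL(\cH_S)$. Let $p:[0,\infty)\to[1,\infty)$ be differentiable and non-decreasing, and let $q=p(0)$.
\begin{enumerate}
\item[{\rm (i)}] CB-$q$-hypercontractivity for $p(t)$ implies the CB log-Sobolev inequality at $q$ with constant $1/p'(0)$.
\item[{\rm (ii)}] If for every $t\ge0$ the CB log-Sobolev inequality holds at $p(t)$ with constant $1/p'(t)$, then the semigroup is CB-$q$-hypercontractive for $p(t)$.
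\end{enumerate}
\end{thm}

This is the main theorem of~\cite{BK}, with fewer hypotheses. We do not assume that $p$ is twice continuously differentiable, nor that $\Phi_t$ is unital, reversible or contractive in the Schatten norms.

It is useful to allow non-unital semigroups. Bardet and Rouz\'e~\cite{BR} showed that for non-primitive quantum Markov semigroups, such as $\cI_R\otimes\Phi_t$, the LS inequality at $q=2$ needs a defect term except in trivial cases. Theorem~\ref{thm:main} covers such terms. Indeed, replacing $\cL$ by $\cL+c\,\cI_S$ adds $cq^2\tau(Y^q)$ to the right side of~\eqref{eq:LS}, and turns the HC condition into $\|\Phi_t\|_{CB,q\to p(t)}\le e^{ct}$.

\section{Analysis of the $(q,p)$-norm}\label{sec:analysis}

We begin with the lower bound that replaces the localization of the minimizer.

\begin{lemma}\label{lem:lower}
Let $1\le q\le p<\infty$ and $s=1/q-1/p$. For $X>0$ and $\gamma=\gamma_p(X)$,
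\[
\ln\|X\|_{(q,p)}\ \ge\ \ln\|X\|_p-s\,\tau(\gamma\ln\gamma).
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\cD_R^+$. We use $\|V^*V\|_p=\|VV^*\|_p$ with $V=X^{1/2}\sigma^{-s/2}$, and then H\"older's inequality against $X^{p-1}$, whose dual norm is $\|X\|_p^{p-1}$. This gives
\[
\big\|\sigma^{-s/2}X\sigma^{-s/2}\big\|_p
=\big\|X^{1/2}\sigma^{-s}X^{1/2}\big\|_p
\ge\frac{\tau(X^p\sigma^{-s})}{\|X\|_p^{p-1}}
=\|X\|_p\,\tau(\gamma\sigma^{-s}).
\]
By Jensen's inequality in an eigenbasis of $\sigma$, followed by~\eqref{eq:klein},
\[
\ln\tau(\gamma\sigma^{-s})\ge-s\,\tau(\gamma\ln\sigma)\ge-s\,\tau(\gamma\ln\gamma).
\]
The resulting bound does not depend on $\sigma$, so the claim follows from~\eqref{eq:norm-pos}.
\end{proof}

From now on $p(t)$ is as in Theorem~\ref{thm:main}, and
\[
s(t)=\frac1q-\frac1{p(t)},\qquad\text{so that}\qquad s'(t)=\frac{p'(t)}{p(t)^2}.
\]
Derivatives at $0$ are taken from the right. The second lemma is the usual formula for the derivative of a Schatten norm.

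\begin{lemma}\label{lem:der}
Let $u\ge0$. Let $Z(h)\in\bL(\cH_{RS})$, $h\ge0$, be Hermitian and differentiable at $h=0$, with $Z=Z(0)>0$. Put $p=p(u)$ and $\gamma=\gamma_p(Z)$. Then
\[
\frac{\dd}{\dd h}\ln\|Z(h)\|_{p(u+h)}\Big|_{h=0}
=s'(u)\,\tau(\gamma\ln\gamma)+\frac{s'(u)\,\Ent_p(Z)+\tau\big(Z^{p-1}Z'(0)\big)}{\tau(Z^p)} .
\]
\end{lemma}

\begin{proof}
The function $(p,Z)\mapsto\tau(Z^p)$ is smooth for $Z>0$. Its derivative in $p$ is $\tau(Z^p\ln Z)$, and its derivative in $Z$ in the direction $W$ is $p\,\tau(Z^{p-1}W)$. Since $\ln\|Z\|_p=p^{-1}\ln\tau(Z^p)$, the chain rule shows that the left side equals
\[
s'(u)\bigg[\frac{\tau(Z^p\ln Z^p)}{\tau(Z^p)}-\ln\tau(Z^p)\bigg]+\frac{\tau\big(Z^{p-1}Z'(0)\big)}{\tau(Z^p)} .
\]
Substituting $\tau_S(Z^p)=\tau(Z^p)\,\gamma$ in the definition of $\Ent_p(Z)$, we see that the bracket equals $\tau(\gamma\ln\gamma)+\Ent_p(Z)/\tau(Z^p)$.
\end{proof}

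\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $Z>0$ and $t\ge0$ define
\[
D_t(Z)=\frac{s'(t)\,\Ent_{p(t)}(Z)-\tau\big(Z^{p(t)-1}\cL(Z)\big)}{\tau(Z^{p(t)})}.
\]
The CB log-Sobolev inequality at $p(t)$ with constant $1/p'(t)$ says precisely that $D_t(Z)\le0$ for all $\cH_R$ and all $Z>0$.

In both parts we fix $\cH_R$ and $Y>0$ with $\|Y\|_q=1$, and set $X(t)=\Phi_t(Y)$. Note that $X(t)>0$ for all $t$. Indeed, by continuity $\Phi_t(I)>0$ for small $t$. For such $t$ the positive map $\Phi_t$ preserves positive definiteness, because $Z\ge cI$ implies $\Phi_t(Z)\ge c\,\Phi_t(I)$. The semigroup law extends this to all $t$.

\subsection{Proof of (i)}

Let $\gamma(t)=\gamma_{p(t)}(X(t))$ and
\[
f(t)=\ln\|X(t)\|_{p(t)}-s(t)\,\tau\big(\gamma(t)\ln\gamma(t)\big).
\]
By Lemma~\ref{lem:lower} and hypercontractivity,
\[
f(t)\le\ln\|X(t)\|_{(q,p(t))}\le0=f(0).
\]
Since $s(0)=0$ and $\gamma(t)$ is continuous, the derivative of the second term of $f$ at $0$ is $-s'(0)\,\tau(\gamma(0)\ln\gamma(0))$. The derivative of the first term is given by Lemma~\ref{lem:der}, with $u=0$ and $X'(0)=-\cL(Y)$. Adding the two, we obtain $D_0(Y)=f'(0)\le0$. As $D_0$ is invariant under rescaling of $Y$, this proves~(i). \hfill$\Box$

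\subsection{Proof of (ii)}

Fix $\epsilon>0$. Call a time $t\ge0$ \emph{good} if there are $A\in\bL(\cH_R)$ and a positive semidefinite $Z\in\bL(\cH_{RS})$ such that
\begin{equation}\label{eq:good}
X(t)=AZA^*,\qquad\|A\|_{2/s(t)}\le1,\qquad\|Z\|_{p(t)}\le e^{\epsilon t}.
\end{equation}
At a good time, \eqref{eq:norm} gives $\|X(t)\|_{(q,p(t))}\le e^{\epsilon t}$. Since $\epsilon>0$, $\cH_R$ and $Y>0$ are arbitrary, it suffices to show that every time $T>0$ is good.

The time $0$ is good, with $A=I$ and $Z=Y$. The set of good times is closed: along a convergent sequence of good times the factors $A$ and $Z$ are bounded, and~\eqref{eq:good} passes to the limit of a convergent subsequence. Hence there is a largest good time $u$ in $[0,T]$. Suppose that $u<T$, and let $A$ and $Z$ satisfy~\eqref{eq:good} at time $u$. Since $X(u)$ is invertible, $Z>0$.

Put $p=p(u)$ and $\gamma=\gamma_p(Z)$. For $h\ge0$ let $\delta=s(u+h)-s(u)\ge0$, and define
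\[
A(h)=A\,\gamma^{\delta/2},\qquad Z(h)=\gamma^{-\delta/2}\,\Phi_h(Z)\,\gamma^{-\delta/2}\ \ge0 .
\]
We check the three conditions in~\eqref{eq:good} at time $u+h$. First, since $A$ acts only on $\cH_R$,
\[
X(u+h)=\Phi_h(AZA^*)=A\,\Phi_h(Z)\,A^*=A(h)\,Z(h)\,A(h)^*.
\]
Second, by H\"older's inequality and $\tau(\gamma)=1$,
\[
\|A(h)\|_{2/s(u+h)}\le\|A\|_{2/s(u)}\,\big\|\gamma^{\delta/2}\big\|_{2/\delta}\le1 .
\]
Third, we have $Z(0)=Z$ and $Z'(0)=-\cL(Z)-\frac12s'(u)\big((\ln\gamma)Z+Z\ln\gamma\big)$, so that
\[
\tau\big(Z^{p-1}Z'(0)\big)=-\tau\big(Z^{p-1}\cL(Z)\big)-s'(u)\,\tau(Z^p)\,\tau(\gamma\ln\gamma).
\]
When this is inserted in Lemma~\ref{lem:der}, the terms $\tau(\gamma\ln\gamma)$ cancel, and the log-Sobolev inequality gives
\[
\frac{\dd}{\dd h}\ln\|Z(h)\|_{p(u+h)}\Big|_{h=0}=D_u(Z)\le0<\epsilon .
\]
Therefore $\|Z(h)\|_{p(u+h)}\le e^{\epsilon h}\|Z\|_p\le e^{\epsilon(u+h)}$ for all small $h>0$.

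Thus $u+h$ is good for all small $h>0$, contradicting the choice of $u$. Hence $u=T$, which proves~(ii). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BJLRF} I.~Bardet, M.~Junge, N.~LaRacuente, C.~Rouz\'e and D.~Stilck Fran\c{c}a, Group transference techniques for the estimation of the decoherence times and capacities of quantum Markov semigroups, arXiv:1904.11043.

\bibitem{BR} I.~Bardet and C.~Rouz\'e, Hypercontractivity and logarithmic Sobolev inequality for non-primitive quantum Markov semigroups and estimation of decoherence rates, \emph{Ann. Henri Poincar\'e} {\bf 23} (2022), 3839--3903.

\bibitem{Beigi} S.~Beigi, Sandwiched R\'enyi divergence satisfies data processing inequality, \emph{J. Math. Phys.} {\bf 54} (2013), 122202.

\bibitem{BK} S.~Beigi and C.~King, Hypercontractivity and the logarithmic Sobolev inequality for the completely bounded norm, \emph{J. Math. Phys.} {\bf 57} (2016), 015206; arXiv:1509.02610.

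\bibitem{DJKR} I.~Devetak, M.~Junge, C.~King and M.~B.~Ruskai, Multiplicativity of completely bounded $p$-norms implies a new additivity result, \emph{Commun. Math. Phys.} {\bf 266} (2006), 37--63.

\bibitem{Gross} L.~Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} {\bf 97} (1975), 1061--1083.

\bibitem{KT} M.~J.~Kastoryano and K.~Temme, Quantum logarithmic Sobolev inequalities and rapid mixing, \emph{J. Math. Phys.} {\bf 54} (2013), 052202.

\bibitem{MDSFT} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr and M.~Tomamichel, On quantum R\'enyi entropies: a new generalization and some properties, \emph{J. Math. Phys.} {\bf 54} (2013), 122203.

\bibitem{OZ} R.~Olkiewicz and B.~Zegarlinski, Hypercontractivity in noncommutative $L_p$ spaces, \emph{J. Funct. Anal.} {\bf 161} (1999), 246--285.

\bibitem{Pisier} G.~Pisier, Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps, \emph{Ast\'erisque} {\bf 247} (1998).

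\end{thebibliography}

\end{document}
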